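\documentclass[10pt,a4paper]{scrartcl}
\usepackage[margin=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,enumerate,hyperref}

\newcommand{\T}{\mathbb T}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\I}{\mathcal I}
\newcommand{\Hy}[1]{(\mathcal H_{#1})}
\DeclareMathOperator{\osc}{osc}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{claim}{Claim}[thm]
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem*{rem}{Remark}
\numberwithin{equation}{section}

\title{Non-smooth saddle-node bifurcations in continuous time: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Fuhrmann proved that the logistic differential equation with a suitable
quasiperiodic harvesting term undergoes a non-smooth saddle-node bifurcation,
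and that such bifurcations occur in a $\mathcal C^2$-open set of families.
We give a short proof of both results. By counting the peaks of the integral
of a solution, we bound the Lyapunov exponent of every invariant graph away
from zero. The forcing need not have small support.
\end{abstract}

\section{Introduction}
In a quasiperiodically driven scalar differential equation, an attracting and
a repelling invariant torus can collide in two ways. Either they merge into a
single neutral invariant graph, or they touch only over a null set and leave
behind a strange non-chaotic attractor and repeller
\cite{NunezObaya,AnagJager}. This dichotomy follows from general monotonicity
and concavity arguments. The difficulty lies in showing that the second,
\emph{non-smooth}, alternative occurs for a given equation.

For maps, this has been done by multiscale analysis
\cite{BjerklovLowest,Jager,FuhrmannI}, in a line of work that goes back to
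Young \cite{Young}. In continuous time, Bjerkl\"ov \cite{BjerklovCont} treated
the related Schr\"odinger equation with two frequencies at low energies.
Fuhrmann \cite{FuhrmannIII} established a non-smooth bifurcation for the driven
logistic equation and showed that the phenomenon is robust. His proof, the only
one we know of, passes to a Poincar\'e map, verifies fifteen conditions on this
map and its first and second derivatives, and then applies the multiscale
theorem of \cite{FuhrmannI}.

Here we work directly with a solution $x(t)$ on an invariant graph and with
its integral $S=\frac12\int x$. The equation forces the total variation of $S$
to grow linearly in time. If high peaks of $S$ are rare, then the oscillation
of $S$ grows linearly as well, and the Lyapunov exponent cannot vanish. To see
that high peaks are rare, we compare two of them by an integral identity and
find that their phases are exponentially close. The Diophantine condition
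then keeps them far apart in time. This is an induction on a single statement,
the spacing of the peaks. It needs no return map, no derivatives of solutions
with respect to the phase, and no selection of parameters. Apart from textbook
analysis, we only quote the general dichotomy.

Several ingredients are borrowed. Playing a small critical set against slow
recurrence is the principle behind all the multiscale works above. The idea of
exploiting radial symmetry by moving the phase perpendicularly to the flow
comes from \cite[Lemma~4.3]{FuhrmannIII}. Our peaks are essentially the
$h$-maxima of Neveu and Pitman \cite{NeveuPitman}, and their relation to total
variation is familiar from persistence theory \cite[Chapter~6]{PRSZ}. The
integral identity is Picone's \cite{Picone}, written in Riccati form.

The results are stated in Section~\ref{sec:main}. Section~\ref{sec:pre}
contains three elementary lemmas, and the proofs are completed in
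Section~\ref{sec:log}. We first fix the terminology.

\subsection{Setting and notation}
Let $D\geq2$ and $\T^D=\R^D/\Z^D$. We write $|\cdot|$ for the Euclidean norm
and for the length of an interval, and $\|\theta\|$ for the distance from
$\theta$ to $0$ in $\T^D$. A vector $\rho\in\R^D$ is \emph{Diophantine} if there
are $\mathscr C,\eta>0$ with $|\langle k,\rho\rangle|\geq\mathscr C|k|^{-\eta}$
for all $k\in\Z^D\setminus\{0\}$. Such a $\rho$ is fixed throughout.

Let $X\subseteq\R$ be a non-degenerate interval and let
$F\colon\T^D\times X\to\R$ be $\mathcal C^2$. An \emph{invariant graph} of $F$
is a measurable function $\phi\colon\T^D\to X$ such that, for every $\theta$,
the function $x(t)=\phi(\theta+t\rho)$ solves
\[
 x'=F(\theta+t\rho,x)
\]
on $\R$. Graphs that agree almost everywhere are counted as one. The
\emph{Lyapunov exponent} of $\phi$ is
\[
 \lambda(\phi)=\int_{\T^D}\partial_xF(\theta,\phi(\theta))\,d\theta .
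\]
Let $\mathscr P(X)$ be the space of families $(F_\beta)_{\beta\in[0,1]}$ that
are $\mathcal C^2$ in $(\beta,\theta,x)$. Its $\mathcal C^2$-topology is that of
uniform convergence of all partial derivatives of order $0$, $1$ and $2$.

\subsection{Non-autonomous saddle-node bifurcations}
Given $\Gamma=\T^D\times[\gamma^-,\gamma^+]\subseteq\T^D\times X$, consider the
following conditions on a family in $\mathscr P(X)$.
\begin{itemize}
\item[$(\mathscr S1)$] $F_\beta(\theta,\gamma^\pm)\leq0$ for all $\beta$ and $\theta$.
\item[$(\mathscr S2)$] $F_0$ has two continuous invariant graphs in $\Gamma$, and
 $F_1$ has no invariant graph in $\Gamma$.
\item[$(\mathscr S3)$] $\partial_\beta F_\beta\leq0$ on $\Gamma$, with strict
 inequality on some fibre $\{\theta_0\}\times[\gamma^-,\gamma^+]$.
\item[$(\mathscr S4)$] $\partial_x^2F_\beta<0$ on $\Gamma$.
\end{itemize}
The next result is due to N\'u\~nez and Obaya \cite[Theorem~3.1]{NunezObaya} and
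to Anagnostopoulou and J\"ager \cite[Theorem~7.1]{AnagJager}. As in
\cite{FuhrmannIII}, it serves to define the two kinds of bifurcation.

\begin{thm}\label{thm:dich}
Under $(\mathscr S1)$--$(\mathscr S4)$, there is $\beta_c\in(0,1)$ such that
$F_\beta$ has two continuous invariant graphs in $\Gamma$ for $\beta<\beta_c$,
and no invariant graph in $\Gamma$ for $\beta>\beta_c$. At $\beta_c$, one of the
following holds.
\begin{itemize}
\item \emph{Smooth bifurcation:} there is exactly one invariant graph in
 $\Gamma$, and its Lyapunov exponent is zero.
\item \emph{Non-smooth bifurcation:} there are exactly two invariant graphs in
 $\Gamma$, with $\phi^-<\phi^+$ almost everywhere and
 $\lambda(\phi^+)<0<\lambda(\phi^-)$. They are lower and upper semi-continuous,
 respectively, neither is continuous, and they agree on a residual set.
\end{itemize}
\end{thm}

\section{Main results}\label{sec:main}
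Call a $\mathcal C^2$-function $g\colon\T^D\to[0,1]$ \emph{admissible} if
$g^{-1}(1)=\{0\}$, the Hessian of $g$ at $0$ is negative definite, and
$g(\theta)$ depends only on $\|\theta\|$ in some neighbourhood of $0$.

\begin{thm}\label{thm:log}
Let $\rho$ be Diophantine and $g$ admissible. For all sufficiently large $b$,
the family
\begin{equation}\label{eq:family}\tag{$\ast$}
 F_\beta(\theta,x)=-bx^2+b-\frac{\beta b}{1-b^{-1/2}}\,g(\theta),
 \qquad\beta\in[0,1],
\end{equation}
undergoes a non-smooth saddle-node bifurcation in $\T^D\times[-1,1]$.
\end{thm}

This contains \cite[Theorem~2.1]{FuhrmannIII}. There, $g(\theta)=h(\|\theta\|)$
for a $\mathcal C^2$-function $h$ with $h(0)=1$, $h'(0)=0$, $h''(0)<0$, $h'<0$
on $(0,R)$ and $h=0$ on $[R,\infty)$, and the radius $R$ is restricted in terms
of $\rho$.\footnote{In the arXiv version the restriction is printed as
$R\geq\mathscr R$, while the proof takes $R$ small. Both readings are covered here.}
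We need no such restriction. For $R\leq1/2$, the function $g$ is admissible. For
$R>1/2$, it is not differentiable on the torus, but the conclusion still holds
(see the remark at the end of the article).

The second result is \cite[Theorem~2.2]{FuhrmannIII}.

\begin{thm}\label{thm:open}
For every Diophantine $\rho$ and every non-degenerate interval $X$, there is a
non-empty $\mathcal C^2$-open set of families in $\mathscr P(X)$ each of which
undergoes a non-smooth saddle-node bifurcation.
\end{thm}

We do not revisit the dimensions and the minimality of the attractor, which
\cite{FuhrmannIII} deduces from the separate work \cite{FGJ}.
Both theorems above follow from one estimate, which rules out the smooth
alternative.

\begin{thm}\label{thm:gap}
Let $\rho$ be Diophantine and $g$ admissible. There are $\kappa,b_0>0$ with the
following property. Let $b\geq b_0$ and $0\leq\mu\leq1+2b^{-1/2}$, and let $P$
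be a $\mathcal C^2$-function on $\T^D\times[-2,2]$ whose partial derivatives of
order $0$, $1$ and $2$ are at most $e^{-b}$ in absolute value. Then every
invariant graph $\phi\colon\T^D\to[-2,2]$ of
\begin{equation}\label{eq:field}
 F(\theta,x)=b\bigl(1-\mu g(\theta)-x^2+P(\theta,x)\bigr)
\end{equation}
satisfies $|\lambda(\phi)|\geq\kappa b$.
\end{thm}

A reader interested only in Theorem~\ref{thm:log} may set $P=0$ throughout.

\section{Prerequisites}\label{sec:pre}
\subsection{Slow recurrence}
We use the Diophantine condition in the following standard form.

\begin{lem}\label{lem:dio}
There is $c>0$ such that $\|t\rho\|\geq c\,t^{-\eta}$ for all $t\geq1$.
\end{lem}
\begin{proof}
Let $n\in\Z^D$ be closest to $t\rho$, so that $|n|\leq2t|\rho|$. If $n=0$, then
$\|t\rho\|\geq|\rho|$. Otherwise, choose $i\neq j$ with $n_i\neq0$ and put
$k=n_je_i-n_ie_j$. Then $k\perp n$ and $0<|k|\leq|n|$. Hence
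\[
 |t\rho-n|\geq t|\langle k,\rho\rangle|/|k|
 \geq\mathscr C\,t\,(2t|\rho|)^{-\eta-1}.\qedhere
\]
\end{proof}

\subsection{Peaks and oscillation}\label{sec:peaks}
Let $0<\kappa\leq1$ and $K\geq2/\kappa^2$. Let $S\colon\R\to\R$ be a
$\mathcal C^1$-function with
\begin{equation}\label{eq:var}
 |S'|\leq1\qquad\text{and}\qquad\int_J|S'|\geq5\kappa|J|
 \quad\text{for every compact interval $J$ with }|J|\geq1 .
\end{equation}
We write $\osc_JS=\max_JS-\min_JS$.

\begin{defn}
Given $q>0$, a time $\tau$ is a \emph{$q$-peak} of $S$ if there are
$t_-<\tau<t_+$ such that $S\leq S(\tau)$ on $[t_-,t_+]$ and
$S(t_\pm)\leq S(\tau)-q$.
\end{defn}

A $q$-peak is a local maximum, and it is a $q'$-peak for all $0<q'<q$. Our
induction hypothesis, for $p\geq1$, will be the following.
\begin{itemize}
\item[$\Hy p$] For each $q\in(0,p]$, distinct $q$-peaks are at least $K(1+q)^2$ apart.
\end{itemize}
It implies that little of the variation of $S$ is spent on going up and down
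peaks.

\begin{lem}\label{lem:osc}
Assume $\Hy p$. If $|J|\geq1$ and $\osc_JS\leq p$, then $\osc_JS\geq\kappa|J|$.
\end{lem}
\begin{proof}
Put $\omega=\osc_JS$ and $N(a)=\#\{t\in J\colon S(t)=a\}$. By Banach's
indicatrix formula, $\int_J|S'|=\int_{S(J)}N(a)\,da$. Almost every $a$ is a
regular value of $S$. For such $a$, the function $S-a$ has alternating signs on
the gaps between its consecutive zeros in $J$. Thus $N(a)\leq2n(a)+2$, where
$n(a)$ is the number of gaps on which $S>a$.

A maximum point $\tau$ of $S$ in such a gap is a $q$-peak with
$q=S(\tau)-a\in(0,\omega]$. By $\Hy p$, there are only finitely many peaks in
$J$. Substituting $q=S(\tau)-a$ for each of them gives
\[
 \int_{S(J)}n(a)\,da\leq\int_0^\omega\#\{q\text{-peaks in }J\}\,dq
 \leq\int_0^\omega\Bigl(1+\frac{|J|}{K(1+q)^2}\Bigr)dq\leq\omega+\frac{|J|}K .
\]
Therefore $5\kappa|J|\leq4\omega+2|J|/K\leq4\omega+\kappa|J|$.
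\end{proof}

It follows that $S$ falls off linearly from a peak and never climbs back much.

\begin{lem}\label{lem:shape}
Assume $\Hy p$, and suppose that $0$ is a $p$-peak with $S(0)=0$. Let
$|s|\leq p$. Then
\begin{enumerate}[(a)]
\item $S(s)\leq0$, and $S(s)\leq-\kappa|s|/2$ if $|s|\geq1$;
\item $S(s)-S(t)\leq|s|/(\kappa K)$ for all $t$ between $0$ and $s$.
\end{enumerate}
\end{lem}
\begin{proof}
By symmetry, let $s\geq0$. Take $t_+$ from the definition of the $p$-peak $0$.
Since $|S'|\leq1$, we have $t_+\geq p$, so $S\leq0$ on $[0,p]$. Put
$a=-\min_{[0,s]}S$ and $q=S(s)+a$. Then $0\leq q\leq a\leq s\leq p$, and (b)
says that $q\leq s/(\kappa K)$.

To prove this, we may assume $q>0$. Let $s_1$ be the last time before $s$, and
$s_2$ the first time after $s$, at which $S=-a$. These exist and satisfy
$0<s_1<s_2\leq t_+$, because $S(t_+)\leq-p\leq-a$. A maximum point of $S$ on
$[s_1,s_2]$ is a $q$-peak, and so is $0$. Hence
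$s_2\geq K(1+q)^2\geq\max\{1,Kq\}$. On $[0,s_2]$ we have $-a\leq S\leq0$, so
Lemma~\ref{lem:osc} gives $\kappa Kq\leq\kappa s_2\leq a\leq s$. This proves (b).

If $s\geq1$, then Lemma~\ref{lem:osc} on $[0,s]$ gives $a\geq\kappa s$. Thus
$S(s)=q-a\leq s/(\kappa K)-\kappa s\leq-\kappa s/2$.
\end{proof}

\section{The driven logistic differential equation}\label{sec:log}
Let $\phi\colon\T^D\to[-2,2]$ be an invariant graph of \eqref{eq:field}. Write
\[
 V=1-\mu g,\qquad G(\theta,x)=V(\theta)-x^2+P(\theta,x),\qquad F=bG .
\]
Slowing down time by a fixed factor $\delta\in(0,1]$ replaces $(\rho,b)$ by
$(\delta\rho,\delta b)$. This preserves the assumptions on $\mu$ and $P$, as
well as the ratio $\lambda(\phi)/b$. We may therefore assume that $3|\rho|<1/2$
and that, on the ball
\[
 B=\{\theta\in\R^D\colon|\theta|\leq3|\rho|\},
\]
the function $g$ is radial and has negative definite Hessian. We also regard $B$
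as a subset of $\T^D$.

Below, $c$, $C$ and the constants in $O(\cdot)$ are positive, depend only on $g$
and $\rho$, and may change from line to line. All statements are made for
$b\geq b_0(g,\rho)$. In particular, neither the constants nor $b_0$ depend on
the height $p$.

\subsection{The spacing of peaks}
Set $K=\log b$ and define
\[
 S_\theta(t)=\frac12\int_0^t\phi(\theta+s\rho)\,ds,\qquad
 \I_q=\{\theta\in\T^D\colon0\text{ is a $q$-peak of }S_\theta\}.
\]
Then $\tau$ is a $q$-peak of $S_\theta$ if and only if $\theta+\tau\rho\in\I_q$.
From now on, $\Hy p$ means that every $S_\theta$ satisfies $\Hy p$. Put
\[
 \kappa=\frac1{80}\min_{\theta\in\T^D}\int_0^1\bigl(1-g(\theta+t\rho)\bigr)\,dt .
\]
Since $g<1$ away from $0$, we have $\kappa\in(0,1)$, and $K\geq2/\kappa^2$ for
large $b$.

\begin{lem}\label{lem:base}
\begin{enumerate}[(a)]
\item Every $S_\theta$ satisfies \eqref{eq:var}.
\item If $\theta\in\I_q$ for some $q>0$, then $\mu\geq1/2$ and $\|\theta\|\leq Cb^{-1/4}$.
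\item $\Hy1$ holds.
\end{enumerate}
\end{lem}
\begin{proof}
Let $x(t)=\phi(\theta+t\rho)=2S_\theta'(t)$.

(a) As $|x|\leq2$, we have $|S_\theta'|\leq1$ and
$4|S_\theta'|\geq x^2=V+P-x'/b$. Moreover, $V\geq1-g-2b^{-1/2}$. For $|J|\geq1$,
integration gives
\[
 4\int_J|S_\theta'|\geq80\kappa\lfloor|J|\rfloor-(2b^{-1/2}+e^{-b})|J|-4/b
 \geq20\kappa|J| .
\]

(b) At a peak, $x=0$ and $x'\leq0$. Hence $G(\theta,0)\leq0$, and so
$\mu g(\theta)\geq1-e^{-b}$. This gives $\mu\geq1/2$ and
$1-g(\theta)\leq3b^{-1/2}$. Since $g$ is admissible,
$1-g(\theta)\geq c\|\theta\|^2$.

(c) Let $0$ and $\tau>0$ be peaks of $S_\theta$, and suppose first that
$\tau\leq1$. By (b), $\theta+t\rho\in B$ for $t\in[0,\tau]$, and
$t\mapsto G(\theta+t\rho,0)$ is strictly convex there. It is non-positive at both
ends, hence negative on $(0,\tau)$. But $S_\theta$ has a local minimum in
$(0,\tau)$, where $x=0$ and $x'\geq0$, a contradiction. So $\tau>1$. Now (b) and
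Lemma~\ref{lem:dio} give $c\tau^{-\eta}\leq\|\tau\rho\|\leq Cb^{-1/4}$. Thus
$\tau\geq cb^{1/(4\eta)}\geq4K$.
\end{proof}

By (b), we may regard each $\theta\in\I_q$ as a vector in $B$ with
$|\theta|\leq|\rho|/2$. Let $\theta^\perp$ be its component orthogonal to $\rho$.
For $\theta,\hat\theta\in\I_q$, we then have
\begin{equation}\label{eq:align}
 \theta+\zeta=\hat\theta+\sigma\rho,\qquad\text{where}\quad
 \zeta=\hat\theta^\perp-\theta^\perp,\quad|\zeta|\leq|\rho|,\quad
 |\sigma|\leq Cb^{-1/4}.
\end{equation}
The main step is to show that two high peaks have almost the same phase.

\begin{lem}\label{lem:close}
Assume $\Hy p$ for some $p\geq1$. Then
$|\hat\theta^\perp-\theta^\perp|\leq e^{-\kappa bp/5}$ for all
$\theta,\hat\theta\in\I_p$.
\end{lem}
\begin{proof}
Write $\theta_t=\theta+t\rho$ and $x(t)=\phi(\theta_t)$. Consider the integrating
factor
\[
 m(t)=\exp\Bigl(-b\int_0^t\partial_xG(\theta_s,x(s))\,ds\Bigr)
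 =\exp\bigl(4bS_\theta(t)+O(be^{-b}|t|)\bigr).
\]
By $|S_\theta'|\leq1$ and Lemma~\ref{lem:shape}(a),
\begin{equation}\label{eq:m}
 e^{-5b|t|}\leq m(t)\leq2\quad(|t|\leq1),\qquad
 m(t)\leq e^{-\kappa b|t|}\quad(1\leq|t|\leq p).
\end{equation}
In particular,
\begin{equation}\label{eq:mass}
 c/b\leq\int_{|t|\leq1}m\leq4,\qquad\int_{1\leq|t|\leq p}m\leq Ce^{-\kappa b}.
\end{equation}
For $\zeta\in\R^D$, put $w_\zeta(t)=\phi(\theta_t+\zeta)-x(t)$, so that
$|w_\zeta|\leq4$, and
\[
 f(\zeta)=\int_{-p}^pm(t)\Bigl[V(\theta_t+\zeta)-V(\theta_t)
 +\langle\nabla_\theta P(\theta_t,x(t)),\zeta\rangle\Bigr]dt .
\]

\begin{claim}\label{cl:f}
For every $\zeta$ with $|\zeta|\leq|\rho|$,
\[
 \frac cb|\zeta|^2-Ce^{-\kappa bp}\leq f(\zeta)
 \leq2\int_{-p}^pmw_\zeta^2+C\bigl(e^{-b}|\zeta|^2+e^{-\kappa bp}\bigr).
\]
\end{claim}
\begin{proof}[Proof of the claim]
Let $w=w_\zeta$. The differential equation and Taylor's formula for $P$ give
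\begin{align*}
 b^{-1}(mw)'&=m\bigl[G(\theta_t+\zeta,x+w)-G(\theta_t,x)-\partial_xG(\theta_t,x)\,w\bigr]\\
 &=m\bigl[V(\theta_t+\zeta)-V(\theta_t)+\langle\nabla_\theta P(\theta_t,x),\zeta\rangle
 -w^2+O\bigl(e^{-b}(|\zeta|^2+w^2)\bigr)\bigr].
\end{align*}
Integrating over $[-p,p]$ and using \eqref{eq:m} and \eqref{eq:mass}, we obtain
\begin{equation}\label{eq:picone}
 f(\zeta)=\bigl(1+O(e^{-b})\bigr)\int_{-p}^pmw_\zeta^2
 +O\bigl(e^{-b}|\zeta|^2+e^{-\kappa bp}\bigr).
\end{equation}
This gives the upper bound. Applied to $\zeta/2$, it also gives
$f(\zeta/2)\geq-C(e^{-b}|\zeta|^2+e^{-\kappa bp})$. Next,
\begin{equation}\label{eq:second}
 f(\zeta)-2f(\zeta/2)
 =\int_{-p}^pm(t)\bigl[V(\theta_t+\zeta)-2V(\theta_t+\zeta/2)+V(\theta_t)\bigr]dt .
\end{equation}
The bracket is always $O(|\zeta|^2)$. For $|t|\leq1$ it is at least
$c|\zeta|^2$, because the three points lie in $B$ and $\mu\geq1/2$. By
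\eqref{eq:mass}, the integral is at least $(c/b-Ce^{-\kappa b})|\zeta|^2$. The
lower bound follows.
\end{proof}

We apply this claim twice. The first application locates the peaks.

\begin{claim}\label{cl:centre}
$|\theta^\perp|\leq e^{-\kappa b/3}$ and $|\hat\theta^\perp|\leq e^{-\kappa b/3}$.
\end{claim}
\begin{proof}[Proof of the claim]
Take $\zeta=-2\theta^\perp$. For $|t|\leq1$, the points $\theta_t$ and
$\theta_t+\zeta$ lie in $B$ and have the same norm, so
$V(\theta_t+\zeta)=V(\theta_t)$. Hence $f(\zeta)\leq Ce^{-\kappa b}$ by
\eqref{eq:mass}, and Claim~\ref{cl:f} gives
$|\theta^\perp|^2\leq Cbe^{-\kappa b}$. As $\theta$ was an arbitrary point of
$\I_p$, the same holds for $\hat\theta$.
\end{proof}

From now on, let $\zeta$ and $\sigma$ be as in \eqref{eq:align}, and put
$v=\sqrt m\,w_\zeta$.

\begin{claim}\label{cl:v}
$|v(t)|\leq4e^{-\kappa bp/4}+C|\zeta|e^{-\kappa b(1+|t|)/8}$ for $|t|\leq p$.
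\end{claim}
\begin{proof}[Proof of the claim]
Let $y(t)=\phi(\theta_t+\zeta)$ and
$\Delta(t)=G(\theta_t+\zeta,y(t))-G(\theta_t,y(t))$. Then
\[
 w_\zeta'=-b\bigl(x+y+O(e^{-b})\bigr)w_\zeta+b\Delta,\qquad
 (\sqrt m)'=b\bigl(x+O(e^{-b})\bigr)\sqrt m .
\]
Thus $v'=-b(y+r)v+b\sqrt m\,\Delta$ with a continuous function $r=O(e^{-b})$.
Let $0\leq t\leq p$. Variation of constants gives
\begin{equation}\label{eq:duhamel}
 v(t)=E(t,p)v(p)-b\int_t^pE(t,s)\sqrt{m(s)}\,\Delta(s)\,ds,\qquad
 E(t,s)=\exp\Bigl(b\int_t^s(y+r)\Bigr).
\end{equation}
By \eqref{eq:align} and Lemma~\ref{lem:shape}(b) for $S_{\hat\theta}$, we have for
$t\leq s\leq p$
\[
 \int_t^sy=2S_{\hat\theta}(s+\sigma)-2S_{\hat\theta}(t+\sigma)
 \leq\frac{2s}{\kappa\log b}+Cb^{-1/4}.
\]
For large $b$, therefore,
\begin{equation}\label{eq:E}
 E(t,s)\leq e^{\kappa b(1+s)/24}.
\end{equation}

We always have $|\Delta(s)|\leq C|\zeta|$. For $|s|\leq1$, radial symmetry gives
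more. At a point $\xi$ of the segment from $\theta_s$ to $\theta_s+\zeta$, the
gradient $\nabla V(\xi)$ is parallel to $\xi$ and has norm at most $C|\xi|$.
Further, $\zeta\perp\rho$, and $\xi^\perp$ lies between $\theta^\perp$ and
$\hat\theta^\perp$. By Claim~\ref{cl:centre},
\[
 |\langle\nabla V(\xi),\zeta\rangle|\leq C|\langle\xi^\perp,\zeta\rangle|
 \leq Ce^{-\kappa b/3}|\zeta| .
\]
Since $P$ contributes only $O(e^{-b}|\zeta|)$, we get
$|\Delta(s)|\leq Ce^{-\kappa b/3}|\zeta|$ for $|s|\leq1$. Together with
\eqref{eq:m}, this yields
\[
 \sqrt{m(s)}\,|\Delta(s)|\leq C|\zeta|e^{-\kappa b(1+|s|)/6}\quad(|s|\leq p),
 \qquad|v(\pm p)|\leq4e^{-\kappa bp/2}.
\]
Inserting these bounds and \eqref{eq:E} into \eqref{eq:duhamel} proves the claim
for $t\geq0$. For $t\leq0$, use \eqref{eq:duhamel} with $-p$ in place of $p$.
Lemma~\ref{lem:shape}(b) then gives \eqref{eq:E}, with $|s|$ in the exponent, for
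$-p\leq s\leq t$, and the conclusion is the same.
\end{proof}

As $mw_\zeta^2=v^2$, Claims~\ref{cl:f} and~\ref{cl:v} give
\[
 \frac cb|\zeta|^2\leq Cp\,e^{-\kappa bp/2}+Ce^{-\kappa b/4}|\zeta|^2 .
\]
For large $b$, the last term can be absorbed on the left. Since $bp\geq b$, we
conclude that $|\zeta|^2\leq Cbp\,e^{-\kappa bp/2}\leq e^{-2\kappa bp/5}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:gap}]
We know that $\Hy1$ holds. Assume $\Hy p$ for some $p\geq1$, and consider two
$p$-peaks at distance $\tau>0$. That is, $\theta$ and
$\hat\theta=\theta+\tau\rho\bmod\Z^D$ both lie in $\I_p$, and $\tau\geq K\geq2$.
By \eqref{eq:align}, $(\tau+\sigma)\rho=\zeta\bmod\Z^D$ with $|\sigma|\leq1$.
Lemmas~\ref{lem:dio} and~\ref{lem:close} give
$c(\tau+\sigma)^{-\eta}\leq|\zeta|\leq e^{-\kappa bp/5}$. Hence
\[
 \tau\geq c\,e^{\kappa bp/(5\eta)}-1\geq9(bp)^2\geq K(1+2p)^2 .
\]
Every $q$-peak with $p<q\leq2p$ is a $p$-peak, so $\Hy{2p}$ follows. By
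induction, $\Hy p$ holds for all $p$.

Lemma~\ref{lem:osc} now shows that $\osc_{[0,T]}S_\theta\geq\kappa T$ for all
$\theta$ and all $T\geq1$. By Birkhoff's ergodic theorem, there is $\theta$ with
$S_\theta(t)=\frac t2\int\phi+o(t)$ as $t\to\infty$, and then
$\osc_{[0,T]}S_\theta=\frac T2|\int\phi|+o(T)$. Thus $|\int\phi|\geq2\kappa$, and
\[
 |\lambda(\phi)|
 =b\,\Bigl|\int_{\T^D}\bigl(-2\phi(\theta)+\partial_xP(\theta,\phi(\theta))\bigr)d\theta\Bigr|
 \geq b(4\kappa-e^{-b})\geq\kappa b.\qedhere
\]
\end{proof}

\subsection{Occurrence of a non-smooth bifurcation}
For $b\geq4$, each field in \eqref{eq:family} has the form \eqref{eq:field} with
$P=0$ and $\mu=\beta/(1-b^{-1/2})\leq1+2b^{-1/2}$.

For $\beta=1$, we have $\mu\geq1+b^{-1/2}$. In this case \eqref{eq:field} has no
invariant graph in $\T^D\times[-2,2]$, for any $P$ as in Theorem~\ref{thm:gap}.
Indeed, $V(t\rho)\leq-b^{-1/2}+Ct^2$, so $F(t\rho,x)\leq-b^{1/2}/2$ for
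$|t|\leq cb^{-1/4}$ and $|x|\leq2$. During this time, $\phi(t\rho)$ would drop by
at least $cb^{1/4}>4$.

\begin{proof}[Proof of Theorem~\ref{thm:log}]
Take $\gamma^\pm=\pm1$. Conditions $(\mathscr S1)$, $(\mathscr S3)$ and
$(\mathscr S4)$ are immediate. The constants $\pm1$ are invariant graphs of
$F_0$, and we have just seen that $F_1$ has none. So Theorem~\ref{thm:dich}
applies, and Theorem~\ref{thm:gap} excludes the smooth alternative.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:open}]
After an increasing affine change of $x$, we may assume $[-3,3]\subseteq X$.
Choose an admissible $g\geq1/2$, for instance by replacing any admissible $g$
with $(1+g)/2$, and fix a large $b$. Consider the families $(\tilde F_\beta)$
whose partial derivatives of order at most two differ from those of
\eqref{eq:family} by at most $be^{-b}$. They form a neighbourhood of
\eqref{eq:family} in $\mathscr P(X)$, and each $\tilde F_\beta$ satisfies the
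assumptions of Theorem~\ref{thm:gap}.

Take $\gamma^\pm=\pm2$. Then $(\mathscr S1)$, $(\mathscr S3)$ and $(\mathscr S4)$
hold, because
\[
 \tilde F_\beta(\theta,\pm2)\leq b(-3+e^{-b}),\qquad
 \partial_\beta\tilde F_\beta\leq b(-\tfrac12+e^{-b}),\qquad
 \partial_x^2\tilde F_\beta\leq b(-2+e^{-b}).
\]
As shown above, $\tilde F_1$ has no invariant graph in $\Gamma$. The field
$\tilde F_0$ points into the strip $\T^D\times[\frac12,\frac32]$ and satisfies
$\partial_x\tilde F_0\leq-b/2$ there. The forward images of the constant graph
$1$ therefore converge uniformly to a continuous invariant graph. Reversing time
gives a second one in $\T^D\times[-\frac32,-\frac12]$. Hence $(\mathscr S2)$
holds, and Theorems~\ref{thm:dich} and~\ref{thm:gap} show that the bifurcation is
non-smooth.
\end{proof}

\begin{rem}
Theorem~\ref{thm:log} also holds for $g(\theta)=h(\|\theta\|)$ with $R>1/2$. This
function is Lipschitz, and it has bounded, continuous second derivatives off the
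hyperplanes $\theta_i=1/2$. Theorem~\ref{thm:dich} still applies, since
\cite{NunezObaya,AnagJager} work over compact metric base spaces and require no
differentiability in $\theta$.

Outside $B$, we used more than the Lipschitz property of $g$ only to bound the
bracket in \eqref{eq:second}. That bracket is still $O(|\zeta|^2)$ unless
$\theta_t$ is within $|\zeta|$ of one of the hyperplanes, in which case it is
$O(|\zeta|)$. No coordinate of $\rho$ vanishes, so these exceptional times have
measure $O(|\zeta|)$ in each unit interval. By \eqref{eq:m}, the range
$1\leq|t|\leq p$ thus contributes $O(e^{-\kappa b}|\zeta|^2)$ to
\eqref{eq:second}, as before.
\end{rem}

\begin{thebibliography}{99}
\bibitem{AnagJager} V.~Anagnostopoulou and T.~J\"ager.
Nonautonomous saddle-node bifurcations: random and deterministic forcing.
\emph{J. Differential Equations} 253 (2012), 379--399.

\bibitem{BjerklovLowest} K.~Bjerkl\"ov.
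Dynamics of the quasi-periodic Schr\"odinger cocycle at the lowest energy in the spectrum.
\emph{Comm. Math. Phys.} 272 (2007), 397--442.

\bibitem{BjerklovCont} K.~Bjerkl\"ov.
Positive Lyapunov exponent and minimality for the continuous 1-d quasi-periodic
Schr\"odinger equation with two basic frequencies.
\emph{Ann. Henri Poincar\'e} 8 (2007), 687--730.

\bibitem{FuhrmannI} G.~Fuhrmann.
Non-smooth saddle-node bifurcations I: existence of an SNA.
\emph{Ergodic Theory Dynam. Systems} 36 (2016), 1130--1155. arXiv:1307.0347.

\bibitem{FuhrmannIII} G.~Fuhrmann.
Non-smooth saddle-node bifurcations III: strange attractors in continuous time.
\emph{J. Differential Equations} 261 (2016), 2109--2140.
Statement numbers refer to arXiv:1512.08763.

\bibitem{FGJ} G.~Fuhrmann, M.~Gr\"oger and T.~J\"ager.
Non-smooth saddle-node bifurcations II: dimensions of strange attractors.
\emph{Ergodic Theory Dynam. Systems} 38 (2018), 2989--3011. arXiv:1412.6054.

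\bibitem{Jager} T.~J\"ager.
The creation of strange non-chaotic attractors in non-smooth saddle-node bifurcations.
\emph{Mem. Amer. Math. Soc.} 201 (2009), no.~945.

\bibitem{NeveuPitman} J.~Neveu and J.~Pitman.
Renewal property of the extrema and tree property of the excursion of a
one-dimensional Brownian motion.
In \emph{S\'eminaire de Probabilit\'es XXIII}, Lecture Notes in Math. 1372,
Springer, 1989, 239--247.

\bibitem{NunezObaya} C.~N\'u\~nez and R.~Obaya.
A non-autonomous bifurcation theory for deterministic scalar differential equations.
\emph{Discrete Contin. Dyn. Syst. Ser. B} 9 (2008), 701--730.

\bibitem{Picone} M.~Picone.
Sui valori eccezionali di un parametro da cui dipende un'equazione differenziale
lineare ordinaria del second'ordine.
\emph{Ann. Scuola Norm. Sup. Pisa} 11 (1910).

\bibitem{PRSZ} L.~Polterovich, D.~Rosen, K.~Samvelyan and J.~Zhang.
\emph{Topological Persistence in Geometry and Analysis}.
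Amer. Math. Soc., 2020. arXiv:1904.04044.

\bibitem{Young} L.-S.~Young.
Lyapunov exponents for some quasi-periodic cocycles.
\emph{Ergodic Theory Dynam. Systems} 17 (1997), 483--504.
\end{thebibliography}
\end{document}
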